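\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,lmodern,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\conn}{{\copyright}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Bt}{\mathbb{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\May}{\mathsf{May}}
\newcommand{\Must}{\mathsf{Must}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\Eqv}{\mathsf{Eqv}}
\newcommand{\Expr}{\mathsf{Expr}}
\newcommand{\Matr}{\mathsf{Matr}}
\newcommand{\NMatr}{\mathsf{NMatr}}
\newcommand{\BNMatr}{\mathsf{BNMatr}}
\newcommand{\qi}{q_{\mathsf{init}}}
\newcommand{\tuple}[1]{\langle #1\rangle}
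\newcommand{\fin}{\hfill$\triangle$}

\title{Equivalence of two-valued non-deterministic logical matrices is decidable, but expressibility is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is undecidable whether two finite non-deterministic logical matrices (Nmatrices) induce the same Tarskian logic. We solve the problem for two-valued Nmatrices, which are the semantics of canonical Gentzen calculi, by giving a necessary and sufficient criterion that can be checked in polynomial time. Either the logic determines the truth-tables, or the tables belong to one of three explicit classes, and the logic determines them up to an explicit set of entries. Two values nevertheless suffice for undecidability: there is a fixed Boolean multi-function such that no algorithm decides whether a given two-valued Nmatrix expresses it. We also show that equivalence is undecidable for monadic Nmatrices, even when their separators are given.
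\end{abstract}

\section{Introduction}

A non-deterministic matrix (Nmatrix) is a logical matrix whose truth-tables may offer several values in one entry. The first Nmatrices studied systematically had two values. Avron and Lev~\cite{AL} showed that these correspond to the coherent canonical Gentzen calculi, that is, to the well-behaved ways of specifying connectives by left and right introduction rules. Even these small structures go well beyond classical truth-tables. Their logics usually have no finite deterministic semantics, and a single binary connective can already fail to be finitely axiomatizable~\cite{platypus}.

Zohar~\cite{Zohar} asked for a necessary and sufficient criterion for two Nmatrices to induce the same logic. Rexpansions give a sufficient condition~\cite{AZ}, and the classes of Nmatrix models of a logic are studied in~\cite{CMR}. Caleiro, Filipe and Marcelino~\cite{CFM} proved that no decidable criterion covers all finite Nmatrices. They asked for decidable subclasses beyond the deterministic matrices, and pointed to multiple-conclusion axiomatizations of monadic Nmatrices as a possible tool. Their reduction needs many truth-values, so it leaves the two-valued case open. They also observed that this case is not trivial: two different tables for a single unary connective can induce the same logic, for a reason that their homomorphism criterion does not detect.

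Our main result, Theorem~\ref{main}, answers Zohar's question for two-valued Nmatrices over arbitrary signatures. To each such Nmatrix $\Mt$ we associate a \emph{relaxation} $\Mt^\circ$, obtained by adding the value $0$ to certain entries, and we define when $\Mt$ is \emph{flexible} by conditions on pairs of rows. Then
\begin{center}
\emph{distinct $\Mt_1$ and $\Mt_2$ induce the same logic\\ if and only if $\Mt_1^\circ=\Mt_2^\circ$ and they are flexible.}
\end{center}
The criterion has the shape of Schaefer's dichotomy~\cite{Schaefer}: flexibility requires all the connectives to be of one and the same of three types. It also settles, for two-valued Nmatrices, a question that goes back to Carnap~\cite{Carnap}, namely when single-conclusion consequence determines the truth-tables.

For deterministic two-valued matrices, one would obtain a result of this kind by computing the expressible functions, or by inspecting Post's lattice~\cite{Post}. Our second result, Theorem~\ref{expr}, shows that this route is closed: expressibility of one fixed multi-function is undecidable for two-valued Nmatrices. The closest earlier result is that the unary multi-functions expressible in a finite Nmatrix cannot be computed~\cite{FCM}. Its proof stores machine states and errors in the truth-values. We borrow from it the idea of using non-determinism to compare numerals, but with two values both the states and the errors have to be represented in another way.

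The rest of the paper proceeds as follows. Section~\ref{sec2} fixes notation and recalls the results we use. Section~\ref{sec3} proves the equivalence criterion, and Section~\ref{sec4} the undecidability of expressibility. Section~\ref{sec5} applies the criterion to canonical calculi, obtains a decidable class properly containing all finite matrices, and shows that monadicity does not yield such a class. Section~\ref{sec6} discusses what remains open.

\section{Basic notions and results}\label{sec2}

\subsection{Nmatrices and their logics}

A \emph{signature} $\Sigma$ is a set of connectives with arities, possibly $0$. We write $L_\Sigma(P)$ for the formulas over the variables $P=\{p_1,p_2,\dots\}$, $P_n$ for $\{p_1,\dots,p_n\}$, and $\sub(A)$ for the set of subformulas of $A$. A formula is \emph{compound} if it is not a variable. We put $[k]=\{1,\dots,k\}$.

A \emph{$\Sigma$-Nmatrix} $\Mt=\tuple{V,D,\cdot_\Mt}$ consists of a non-empty set $V$ of truth-values, a set $D\subseteq V$ of designated values and, for each $k$-place $\conn\in\Sigma$, a map $\conn_\Mt$ from $V^k$ to the non-empty subsets of $V$. It is a \emph{matrix} if all entries are singletons, and \emph{finite} if $V$ and $\Sigma$ are finite. A \emph{prevaluation} is a map $v$ into $V$, defined on a set of formulas closed under subformulas, such that
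\[
v(\conn(A_1,\dots,A_k))\in\conn_\Mt(v(A_1),\dots,v(A_k))
\]
throughout its domain. A \emph{valuation} is a prevaluation defined on all formulas. Since entries are non-empty, every prevaluation extends to a valuation.

We write $\Gamma\vdash_\Mt A$ if every valuation that designates all of $\Gamma$ designates $A$. The formula $A$ is a \emph{theorem} if $\emptyset\vdash_\Mt A$. Two $\Sigma$-Nmatrices are \emph{equivalent} if they induce the same relation $\vdash$. A formula $A\in L_\Sigma(P_n)$ \emph{expresses} the multi-function
\[
[A]_\Mt(x_1,\dots,x_n)=\{v(A): v\text{ a valuation with }v(p_i)=x_i\text{ for }i\in[n]\}.
\]

\begin{lemma}\label{change}
Let $v$ be a valuation, $A=\conn(A_1,\dots,A_k)$ and $x\in\conn_\Mt(v(A_1),\dots,v(A_k))$. Some valuation gives $A$ the value $x$ and agrees with $v$ on every formula that does not have $A$ as a subformula.
\end{lemma}
\begin{proof}
Those formulas, together with $A$, form a set closed under subformulas, and the prescribed values form a prevaluation on it.
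\end{proof}

\subsection{Boolean Nmatrices}

An Nmatrix is \emph{Boolean} if $V=\{0,1\}$ and $D=\{1\}$. We call $0$ false and $1$ true. Up to renaming, the only other two-valued Nmatrices have $D=\emptyset$ or $D=V$. Their logic depends only on which of the two cases holds, and it validates $p_1\vdash p_2$, which no Boolean Nmatrix does. So nothing is lost by ignoring them.

We identify a row of the table of a $k$-place connective with the set $X\subseteq[k]$ of its \emph{false} positions, and define
\[
\May_\Mt(\conn)=\{X:0\in\conn_\Mt(X)\},\qquad \Must_\Mt(\conn)=\{X:\conn_\Mt(X)=\{0\}\}.
\]
These are the rows where the connective may be false and must be false. They determine the table. The \emph{row of $A=\conn(A_1,\dots,A_k)$ under $v$} is $\{i:v(A_i)=0\}$. Thus $v$ is a valuation precisely when every compound formula whose row is in $\Must$ is false, and every false compound formula has its row in $\May$. We say that $\conn$ \emph{preserves truth} if $\conn_\Mt(1,\dots,1)=\{1\}$, that is, if $\emptyset\notin\May_\Mt(\conn)$.

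\subsection{Computational problems}

Let $\Matr$, $\NMatr$ and $\BNMatr$ be the classes of finite matrices, finite Nmatrices and finite Boolean Nmatrices. The signature and the full tables are always part of the input. For a class $\mathcal M$ we consider the following problems.
\begin{itemize}
\item $\Eqv(\mathcal M)$: are two given members of $\mathcal M$, over the same signature, equivalent?
\item $\exists\mathsf{Thm}(\mathcal M)$: does a given member of $\mathcal M$ have a theorem?
\item $\Expr_e(\mathcal M)$, for a fixed multi-function $e$: does some formula express $e$ in a given member of $\mathcal M$?
\end{itemize}
All three are decidable for $\Matr$. The problems $\exists\mathsf{Thm}(\NMatr)$ and $\Eqv(\NMatr)$ are undecidable~\cite{FCM,CFM}.

\section{Decidability of $\Eqv(\BNMatr)$}\label{sec3}

In this section all Nmatrices are Boolean. The signature may be infinite.

\begin{definition}\label{relax}
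The \emph{relaxation} $\Mt^\circ$ of $\Mt$ is obtained by replacing every entry $\{1\}$ by $\{0,1\}$ in the table of each connective that does not preserve truth.\fin
\end{definition}

Relaxation changes neither $\Must$ nor the set of connectives that preserve truth. For the remaining connectives, $\May_{\Mt^\circ}$ contains every row.

\begin{definition}\label{types}
Let $\mathcal F\subseteq\mathcal G$ be families of subsets of a given set. A pair $X,Y$ of subsets \emph{splits} if $X\cup Y\in\mathcal G$ implies that $X\in\mathcal G$ or $Y\in\mathcal G$. It \emph{clashes} if $X\in\mathcal F$ and $Y\in\mathcal F$. We say that $(\mathcal F,\mathcal G)$ is of
\begin{itemize}
\item \emph{type I} if every pair with $X\cap Y=\emptyset$ splits and does not clash,
\item \emph{type II} if every pair with $X\cap Y\notin\mathcal G$ splits and does not clash,
\item \emph{type III} if every pair splits.
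\end{itemize}
The types of a connective $\conn$ in $\Mt$ are those of $(\Must_{\Mt^\circ}(\conn),\May_{\Mt^\circ}(\conn))$. We call $\Mt$ \emph{flexible} if
\begin{enumerate}[(F1)]
\item every $\Must_\Mt(\conn)$ is closed under supersets and does not contain $\emptyset$, and
\item all connectives are of type I, or all are of type II, or all are of type III.
\end{enumerate}
Otherwise we call $\Mt$ \emph{rigid}.\fin
\end{definition}

Note that flexibility depends only on $\Mt^\circ$.

\begin{example}[The three types]\label{ex-types}
The following connectives all satisfy (F1). Here $\sim$ is a negation subject only to excluded middle, $\sqcap$ is a conjunction with only the elimination rules, and $\pi$ is the platypus connective of~\cite{platypus}.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & arity & $\Must$ & $\May$ & types\\\hline
$\sim$ & 1 & no row & $\emptyset$ & I, II, III\\
$\pi$ & 2 & $\{1,2\}$ & non-empty rows & I, II, III\\
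$\mathsf{odd}$ & 3 & no row & rows of odd size & I, II\\
$\sqcap$ & 2 & non-empty rows & all rows & II, III\\
$\star$ & 3 & no row & $\{2\},\{3\},\{2,3\},\{1,2,3\}$ & I\\
$\wedge$ & 2 & non-empty rows & non-empty rows & III\\
$\vee$ & 2 & $\{1,2\}$ & $\{1,2\}$ & none
\end{tabular}
\end{center}
The signatures $\{\sim,\star\}$, $\{\sim,\sqcap,\mathsf{odd}\}$ and $\{\sim,\wedge\}$ give flexible Nmatrices, through type I, II and III only, respectively. By Theorem~\ref{main}, in each of them $\sim$ can be replaced by a completely unconstrained connective without changing the logic. In contrast, $\{\sim,\wedge,\mathsf{odd}\}$ gives a rigid Nmatrix. Indeed, $\mathsf{odd}(p,\,p\wedge{\sim}p,\,{\sim}p)$ is a theorem, and it ceases to be one when $\sim$ is relaxed.\fin
\end{example}

\subsection{Recovering the tables from the logic}

Fix distinct variables $p$ and $q$. For a row $Z$ of $\conn$, let $\conn[Z]$ be the formula obtained by applying $\conn$ to $p$ in the positions of $Z$ and to $q$ elsewhere.

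\begin{lemma}\label{samerelax}
If $\Mt_1$ and $\Mt_2$ are equivalent, then $\Mt_1^\circ=\Mt_2^\circ$.
\end{lemma}
\begin{proof}
In any Boolean Nmatrix, $Z\in\Must(\conn)$ if and only if $q,\conn[Z]\vdash p$. Further, $\conn$ preserves truth if and only if $q\vdash\conn[\emptyset]$. When it does, a valuation making $q$ true and $\conn[Z]$ false must make $p$ false, so $Z\in\May(\conn)$ if and only if $q\nvdash\conn[Z]$. These data determine the relaxation.
\end{proof}

It remains to determine when the logic also reveals $\May(\conn)$ for the connectives that do not preserve truth. This requires forcing $p$ and $\conn[Z]$ to be false together, although a consequence has only one conclusion.

\begin{proposition}\label{rigid}
If $\Mt_1$ is rigid and $\Mt_2$ is equivalent to $\Mt_1$, then $\Mt_1=\Mt_2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{samerelax}, the two Nmatrices have the same families $\Must$, and the same tables for the connectives that preserve truth. Let $\conn$ be any other connective and $Z\neq\emptyset$ one of its rows. We exhibit a consequence, depending only on the common relaxation, that fails in $\Mt_i$ exactly when $Z\in\May_{\Mt_i}(\conn)$. It always has $q$ among its premises, so we only consider valuations with $v(q)=1$.

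\emph{Case 1: $\emptyset\in\Must(\ast)$ for some connective $\ast$.} Then $\ast[\emptyset]$ is always false. Let $B$ be $\conn[Z]$ with $\ast[\emptyset]$ substituted for $p$. The row of $B$ is always $Z$. By Lemma~\ref{change}, $q\vdash B$ fails exactly when $Z\in\May(\conn)$.

\emph{Case 2: Case 1 does not apply, but (F1) fails.} There are a connective $\ast$ and rows $\emptyset\neq X\subsetneq Y$ with $X\in\Must(\ast)$ and $Y\notin\Must(\ast)$. Let $B$ apply $\ast$ to $\conn[Z]$ in the positions of $X$, to $p$ in those of $Y\setminus X$, and to $q$ elsewhere. Consider $q,B\vdash\conn[Z]$. A countermodel makes $p$ false, as otherwise $B$ would have row $X$ and be false. Hence $Z\in\May(\conn)$. Conversely, if $Z\in\May(\conn)$, make $p$ and $\conn[Z]$ false. Then $B$ has row $Y$, and Lemma~\ref{change} lets us make it true.

\emph{Case 3: (F1) holds and (F2) fails.} We consider formulas in $x,y,q$, and the following properties are required to hold under all substitutions for $x$ and $y$. A \emph{weak conjunction} is a formula that is false whenever $x$ or $y$ is false. A \emph{conjunction} is a weak conjunction that is true otherwise. A \emph{test} is a compound formula that is false only if $x$ and $y$ are both false, and whose row is in $\May$ whenever they are.

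Given rows $X,Y$ of a connective $\ast$ and a weak conjunction $J$, let $G(x,y)$ apply $\ast$ to $x$ on $X\setminus Y$, to $y$ on $Y\setminus X$, to $J(x,y)$ on $X\cap Y$, and to $q$ elsewhere. No $J$ is needed if $X\cap Y=\emptyset$. The row of $G$ is as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(v(x),v(y))$ & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(1,1)$\\\hline
row of $G$ & $X\cup Y$ & $X$ & $Y$ & $\emptyset$ or $X\cap Y$
\end{tabular}
\end{center}
In the last column only $\emptyset$ occurs if $J$ is a conjunction. If the pair $X,Y$ clashes, then $G$ is a weak conjunction, by (F1). If the pair does not split, or if $X\cap Y\notin\May_{\Mt_i^\circ}(\ast)$, then $\ast$ preserves truth, and so $\emptyset\notin\May(\ast)$. We now use the failure of the three types in turn.
\begin{itemize}
\item Take a disjoint pair witnessing that some connective is not of type I. If it does not split, $G$ is a test. Otherwise it clashes, and $G$ is a weak conjunction $J_1$.
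\item In the latter case, take a pair witnessing that some connective is not of type II, and use $J=J_1$. Neither $\emptyset$ nor $X\cap Y$ is in $\May(\ast)$. If the pair does not split, $G$ is a test. Otherwise it clashes, and $G$ is a conjunction $J_2$.
\item In the latter case, take a pair witnessing that some connective is not of type III, and use $J=J_2$. Then $G$ is a test.
\end{itemize}
So there is a formula $T(x,y)$ that is a test in both Nmatrices. Consider $q\vdash T(p,\conn[Z])$. A countermodel makes $p$ and $\conn[Z]$ false, whence $Z\in\May(\conn)$. Conversely, if $Z\in\May(\conn)$, make both false and apply Lemma~\ref{change} to falsify $T(p,\conn[Z])$.
\end{proof}

\subsection{Networks}

For flexible Nmatrices we must turn countermodels in $\Mt^\circ$ into countermodels in $\Mt$. One of the three types needs an induction in which a subformula is replaced by a constant, so we work with an abstraction of formulas that allows this.

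\begin{definition}
A \emph{network} is a finite linearly ordered set $\K$ of \emph{nodes}, with families $\Must_x\subseteq\May_x$ of subsets of $\{y:y<x\}$ for each node $x$, where $\Must_x$ is closed under supersets. For $W\subseteq\K$ put $W_x=\{y\in W:y<x\}$. We call $W$ a \emph{run} if, for every node $x$,
\[
W_x\in\Must_x\text{ implies }x\in W,\qquad\text{and}\qquad x\in W\text{ implies }W_x\in\May_x.
\]
A node $x$ is \emph{free} if $\May_x$ contains all subsets of $\{y:y<x\}$. It is an \emph{input} if it is free and $\Must_x$ is empty. A network has a given type if every $(\Must_x,\May_x)$ has that type.\fin
\end{definition}

Inputs have all three types, and free nodes have types II and III. The \emph{restriction} of a network to a run $W$ keeps the nodes in $W$ and the subsets of $W$. It inherits the types of the network. Because the families $\Must_x$ are closed under supersets, its runs are exactly the original runs contained in $W$. For the same reason, a free node $x\in W$ with $W_x\notin\Must_x$ becomes an input of the restriction.

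\begin{lemma}\label{network}
Let $\K$ be a network of type I, II or III with two distinct inputs, and suppose that $\K$ itself is a run. Then every node belongs to a run different from $\K$.
\end{lemma}
\begin{proof}
Let $i\neq j$ be inputs. For types I and III we build, node by node, runs $U$ and $W$ with $U\cup W=\K$. We place $i$ in $U$ only and $j$ in $W$ only, so that both runs differ from $\K$. At any other node $x$ we have $U_x\cup W_x=\K_x\in\May_x$.

For type III, place $x$ in $U$ if $U_x\in\May_x$, and in $W$ if $W_x\in\May_x$. Since the pair splits, $x$ is placed in at least one of them.

For type I, keep $U$ and $W$ disjoint. Then at most one of $U_x,W_x$ is in $\Must_x$. If one is, place $x$ in the corresponding set. Otherwise place $x$ in one set whose earlier part is in $\May_x$, which exists because the pair splits.

For type II, call a \emph{counterexample} a network of type II with distinct inputs $i,j$ and a node $a$, such that the whole network is the only run containing $a$. Suppose there is one, and let $\K$ be one with the least number of nodes.

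\emph{Claim 1. In a counterexample of this size, no node other than $i,j$ is free.}

Let $x\neq i,j$ be free. If $x=a$, go through the nodes in order, keeping $a$ and each node $y$ for which the nodes kept so far form a member of $\Must_y$. This gives a run that contains $a$ and omits $i$, a contradiction. If $x\neq a$, delete $x$, and for $y>x$ put a set $W$ in the new $\Must_y$, or the new $\May_y$, when $W\cup\{x\}$ was in the old one. The map $W\mapsto W\cup\{x\}$ preserves binary unions and intersections, so the new network has type II. Its runs correspond to the old runs containing $x$, and $i,j$ are still inputs. This is a smaller counterexample, and the claim follows.

In particular $\emptyset\notin\Must_x$ for every node $x$, since otherwise $x$ would be free and not an input. Let $\K^\circ$ be the network obtained by making free every node $x$ with $\emptyset\in\May_x$. It has type II.

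\emph{Claim 2. $\K^\circ$ is also a counterexample.}

Let $W$ be minimal among the runs of $\K^\circ$ that contain $a$. Call $x\in W$ a \emph{source} if $\emptyset\in\May_x$ and $W_x\notin\Must_x$. The first node $x$ of $W$ has $W_x=\emptyset$, so it is a source. Suppose it is the only one. Then every other node $y\in W$ either has the same families in $\K$ and $\K^\circ$, or has $W_y\in\Must_y\subseteq\May_y$. Hence $W$ is a run of $\K$, and so $W=\K$. But then $i$ and $j$ are two sources, a contradiction. Therefore $W$ has at least two sources. They are inputs of the restriction of $\K^\circ$ to $W$, which is thus a counterexample. By the choice of $\K$ we get $W=\K$, which proves the claim.

Applying Claim 1 to $\K^\circ$ shows that $\emptyset\notin\May_x$ for every $x\neq i,j$. At such a node, every disjoint pair has its intersection outside $\May_x$, so type II implies type I. Hence $\K$ is of type I, and that case has already been proved.
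\end{proof}

\begin{proposition}\label{flexible}
If $\Mt$ is flexible, then $\Mt$ is equivalent to $\Mt^\circ$.
\end{proposition}
\begin{proof}
Every valuation of $\Mt$ is a valuation of $\Mt^\circ$. So let $v$ be a valuation of $\Mt^\circ$ with $v(A)=0$. It suffices to find a valuation of $\Mt$ that falsifies $A$ and falsifies only formulas falsified by $v$.

Order $\sub(A)$ linearly so that each formula comes after its proper subformulas, and make it a network as follows. Variables are inputs. For $B=\conn(B_1,\dots,B_k)$, put $W\in\May_B$ if $\{l:B_l\in W\}\in\May_{\Mt^\circ}(\conn)$, and define $\Must_B$ likewise. The map $W\mapsto\{l:B_l\in W\}$ preserves unions, intersections and the empty set. By (F1) and (F2), we have a network of one of the three types. Its runs are the sets of false formulas of the prevaluations of $\Mt^\circ$ on $\sub(A)$.

Choose a minimal run $W$ that contains $A$ and consists of formulas false under $v$. Call $B\in W$ a \emph{source} if it is a variable, or if its head does not preserve truth and $W_B\notin\Must_B$. Sources are inputs of the restriction to $W$, and in this restriction $W$ is the only run containing $A$. By Lemma~\ref{network} there is at most one source.

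The first formula of $W$ is a variable or has row $\emptyset$. In the latter case its head does not preserve truth, and $\emptyset\notin\Must$ by (F1). So this formula is the unique source, and $\Mt$ allows it to be false. Every other formula of $W$ either has a head that preserves truth, or has its row in $\Must$. In both cases $\Mt$ allows it to be false as well. Hence $W$ is the set of false formulas of a prevaluation of $\Mt$ on $\sub(A)$.

Extend this prevaluation to a valuation $w$ of $\Mt$, making a formula outside $\sub(A)$ false only if it is compound and its row is in $\Must$. By induction, $w(B)=0$ implies $v(B)=0$. Indeed, for $B\notin\sub(A)$ with $w(B)=0$, the row of $B$ under $v$ contains its row under $w$, and $\Must$ is closed under supersets.
\end{proof}

\begin{theorem}\label{main}
Boolean $\Sigma$-Nmatrices $\Mt_1$ and $\Mt_2$ are equivalent if and only if either $\Mt_1=\Mt_2$, or else $\Mt_1^\circ=\Mt_2^\circ$ and $\Mt_1$ is flexible.
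\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{samerelax} and Proposition~\ref{rigid}. If $\Mt_1^\circ=\Mt_2^\circ$ and $\Mt_1$ is flexible, then $\Mt_2$ is flexible too, and by Proposition~\ref{flexible} both are equivalent to their common relaxation.
\end{proof}

The criterion only inspects pairs of rows of one table at a time.

\begin{corollary}\label{ptime}
$\Eqv(\BNMatr)$ is decidable in polynomial time.
\end{corollary}

\section{Undecidability of $\Expr_e(\BNMatr)$}\label{sec4}

A \emph{counter machine} $\mC$ has $m$ counters, a finite set $Q$ of states, an initial state $\qi$ and a partial transition function $\delta$. If $\delta(q)=(\mathsf{inc}(i),q')$, the machine increments counter $i$ and moves to $q'$. If $\delta(q)=(\mathsf{dec}(i),q',q'')$, it decrements counter $i$ and moves to $q'$ when the counter is positive, and moves to $q''$ otherwise. It halts when $\delta(q)$ is undefined. By Minsky~\cite{Minsky}, we can fix a machine $\mC$ for which it is undecidable, given $a\geq0$, whether $\mC$ halts \emph{on input $a$}, that is, from the configuration $(\qi,a,0,\dots,0)$.

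We first simulate $\mC$ by partial Boolean operations that have sorts. We then remove the sorts by encoding them in the values that a formula takes on selected rows.

\subsection{The construction}

Define $s$ on $\{0,1,2,3\}$ by $s(0)=s(3)=1$, $s(1)=2$ and $s(2)=3$. Then $s^h(0)=0$ only for $h=0$, and $s(s(r))\neq r$ for every $r$. The \emph{sorts} are the pairs $(i,r)\in[m]\times\{0,1,2,3\}$, the states $q\in Q$, and a further sort $\mathsf{end}$. We write $\oplus$ for addition modulo $2$.

\begin{definition}\label{ops}
For $a\geq0$, the set $O_a$ consists of the following partial operations on $\{0,1\}$, each with a sort for every argument and a result sort.
\begin{itemize}
\item For each $i$, an operation $\mathsf{zero}_i$ with no arguments and result sort $(i,0)$. Its value is undefined.
\item For each $(i,r)$, an operation $\mathsf{succ}_{i,r}$ from sort $(i,r)$ to sort $(i,s(r))$. It maps $1$ to $0$ and is undefined at $0$.
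\item An operation $\mathsf{init}$ with arguments $u_0,\dots,u_a,x_2,\dots,x_m$, where $u_h$ has sort $(1,s^h(0))$ and $x_i$ has sort $(i,0)$, and result sort $\qi$. It is defined when no two consecutive $u_h$ are both $1$, and has value $u_a\oplus x_2\oplus\dots\oplus x_m$.
\item For each $q\in Q$ and $r_1,\dots,r_m\in\{0,1,2,3\}$, the \emph{steps} listed below. They have an argument $c$ of sort $q$ and arguments $x_l$ of sort $(l,r_l)$ for $l\in[m]$. They are defined when $c=x_1\oplus\dots\oplus x_m$, subject to the extra condition in (a).
\begin{enumerate}[(a)]
\item For each $r'$ such that either $\delta(q)=(\mathsf{inc}(i),q')$ and $r'=s(r_i)$, or $\delta(q)=(\mathsf{dec}(i),q',q'')$ and $s(r')=r_i$, a step with a further argument $y$ of sort $(i,r')$ and result sort $q'$. It also requires that $x_i$ and $y$ are not both $1$, and has value $c\oplus x_i\oplus y$.
\item If $\delta(q)=(\mathsf{dec}(i),q',q'')$ and $r_i=0$, a step with result sort $q''$ and value $c$.
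\item If $\delta(q)$ is undefined, a step with result sort $\mathsf{end}$ and value $1$.\fin
\end{enumerate}
\end{itemize}
\end{definition}

Fix an odd $n\geq5$ and an injective map $w$ from the sorts into $\{3,\dots,n\}$ with $w(\mathsf{end})=n$. Neither depends on $a$. The \emph{edges} are the sets $E_j=\{j,j+1\}$ for $1\leq j<n$ and $E_n=\{n,1\}$, so they form a cycle on $[n]$. The \emph{chord} is $H=\{1,3\}$. For a sort $\sigma$, let $\sigma[j]=1$ if $j\leq w(\sigma)$, and $\sigma[j]=0$ otherwise. The \emph{support} of a Boolean tuple is the set of positions where it has the value $1$.

\begin{definition}\label{nmatrix}
The Boolean Nmatrix $\Bt_a$ has an $(n+k)$-place connective $\hat g$ for each $g\in O_a$ with argument sorts $\sigma_1,\dots,\sigma_k$ and result sort $\tau$. For $\vec y\in\{0,1\}^n$ with support $S$ and $\vec z\in\{0,1\}^k$,
\[
\hat g_{\Bt_a}(\vec y,\vec z)=
\begin{cases}
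\{\tau[j]\} & \text{if }S=E_j\text{ and }\vec z=(\sigma_1[j],\dots,\sigma_k[j]),\\
\{g(\vec z)\} & \text{if }S=H\text{ and }g(\vec z)\text{ is defined},\\
\{0,1\} & \text{otherwise.}
\end{cases}
\]
The $n$-place multi-function $e$ is given by $e(\vec y)=\{1\}$ if the support of $\vec y$ is an edge or the chord, and $e(\vec y)=\{0,1\}$ otherwise.\fin
\end{definition}

\subsection{Correctness}

We only consider formulas with variables in $P_n$. The first $n$ arguments of a compound formula are its \emph{keys}, and its \emph{sort} is the result sort of its head. A valuation $v$ is \emph{over} $S$ if $(v(p_1),\dots,v(p_n))$ has support $S$.

A compound formula is \emph{undetermined} under $v$ if the table entry selected by the values of its arguments is $\{0,1\}$. By Lemma~\ref{change} we can then \emph{flip} its value without changing the formulas that do not contain it. In particular, the new valuation is over the same set. A compound formula is \emph{erratic} if it is undetermined under some valuation over an edge, and \emph{regular} otherwise.

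\begin{lemma}\label{sorts}
Let $A=\hat g(K_1,\dots,K_n,B_1,\dots,B_k)$ be regular, where $g$ has argument sorts $\sigma_1,\dots,\sigma_k$ and result sort $\tau$. Then:
\begin{enumerate}[(i)]
\item $K_l=p_{\rho(l)}$ for all $l\in[n]$, where $\rho$ is an automorphism of the cycle;
\item each $B_l$ is regular and has sort $\sigma_l$;
\item the value of $A$ under a valuation over an edge depends only on the edge, and it is $1$ for exactly $w(\tau)$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $A$. By (i) and (ii) for smaller formulas, an argument of $A$ that is not erratic has no erratic subformula. As $A$ is regular, under every valuation over an edge the support of the keys is an edge or the chord. In particular, exactly two keys have the value $1$.

Suppose some key is erratic, and take a longest such key $K$. It is not a subformula of any key different from $K$. Flip $K$ in a valuation over an edge under which it is undetermined. All positions occupied by $K$ change in the same direction, and the other keys do not change. So the number of keys with value $1$ changes, a contradiction.

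Thus each key is either a variable, which is $1$ over exactly two edges, or a regular formula, which by (iii) is $1$ over at least three. Summing over the $n$ edges, the $n$ keys take the value $1$ exactly $2n$ times. Hence all keys are variables. If $p_j$ occurs $\mu_j$ times among them, then $\mu_j+\mu_{j'}=2$ for every edge $\{j,j'\}$. Since $n$ is odd, every $\mu_j$ is $1$. So $K_l=p_{\rho(l)}$ for a permutation $\rho$.

The $n$ pairs $\rho^{-1}(E_j)$ are among $E_1,\dots,E_n,H$, and they form a graph in which every vertex has degree $2$. In the cycle with its chord, the only vertices of degree $3$ are the ends of the chord. So the omitted pair is $H$, which proves (i).

Now take a valuation over the edge $\rho(E_j)$. The keys have support $E_j$. Since $A$ is regular, $B_l$ has the value $\sigma_l[j]$ and $A$ has the value $\tau[j]$. This proves (iii). It also shows that $B_l$ cannot be flipped in a valuation over an edge, so it is not erratic, and that $B_l$ is $1$ over exactly $w(\sigma_l)\geq3$ edges, so it is not a variable. Hence $B_l$ is regular. Its sort is $\sigma_l$, by (iii) for $B_l$ and the injectivity of $w$.
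\end{proof}

A \emph{numeral of counter $i$} is a regular formula of some sort $(i,r)$. Its head comes from $\mathsf{zero}_i$ or from a successor operation. In the first case its \emph{height} is $0$. In the second, its last argument is a numeral of counter $i$, called its \emph{parent}, and its height is one more than that of the parent. A numeral of counter $i$ and height $h$ has sort $(i,s^h(0))$.

\begin{lemma}\label{numerals}
Let $N$ be a set of numerals that contains no numeral together with its parent. Some valuation over $H$ gives the value $1$ to exactly the numerals in $N$. Consequently, if numerals $X$ and $Y$ have sorts $(i,r)$ and $(i,s(r))$, and no valuation over $H$ gives both the value $1$, then $X$ is the parent of $Y$.
\end{lemma}
\begin{proof}
Variables and numerals form a set closed under subformulas. Over $H$, the support of the keys of a numeral is not an edge, by Lemma~\ref{sorts}(i). So the tables always allow it the value $0$, and allow it the value $1$ unless it has a parent with value $1$. The required assignment is therefore a prevaluation. For the second statement, take $N=\{X,Y\}$. One of the two must be the parent of the other, and $Y$ cannot be the parent of $X$ because $s(s(r))\neq r$.
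\end{proof}

Call a regular formula \emph{sharp} if it is not undetermined under any valuation over $H$. Over $H$, the keys of a sharp formula with head $\hat g$ have support $H$, since their support is not an edge. Hence $g$ is defined at the values of the remaining arguments, and it gives the value of the formula.

\begin{lemma}\label{reach}
If $A$ is sharp and has sort $q\in Q$, there are numerals $X_1,\dots,X_m$, with $X_i$ of counter $i$ and height $h_i$, such that
\[
v(A)=v(X_1)\oplus\dots\oplus v(X_m)\quad\text{for every valuation }v\text{ over }H,
\]
and $\mC$ reaches $(q,h_1,\dots,h_m)$ on input $a$. If $A$ is sharp and has sort $\mathsf{end}$, then $\mC$ halts on input $a$.
\end{lemma}
\begin{proof}
We use induction on $A$. By Lemma~\ref{sorts}, its non-key arguments are regular and have the intended sorts.

Suppose the head comes from $\mathsf{init}$, with non-key arguments $U_0,\dots,U_a,X_2,\dots,X_m$. Consecutive $U_h$ are never both $1$ over $H$, so by Lemma~\ref{numerals} each is the parent of the next. By their sorts, $U_0,X_2,\dots,X_m$ have height $0$. So $U_a$ has height $a$, and we take $X_1=U_a$.

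Otherwise the head comes from a step, with arguments $C,X_1,\dots,X_m$ and possibly $Y$. Let $q_0$ be the sort of $C$. Under every valuation over $H$,
\[
v(C)=v(X_1)\oplus\dots\oplus v(X_m).
\]
No numeral contains $C$, so flipping $C$ would violate this identity. Hence $C$ is sharp. Let $X'_1,\dots,X'_m$ be the numerals that the induction hypothesis gives for $C$. If $X_i\neq X_i'$ for some $i$, apply Lemma~\ref{numerals} to $N=\{X_i\}$. The resulting valuation has $\bigoplus_l v(X_l)=1$ and $\bigoplus_l v(X'_l)=0$, although both equal $v(C)$. Therefore $X_i=X_i'$ for all $i$, and $\mC$ reaches the configuration with state $q_0$ and the heights of $X_1,\dots,X_m$ as counter values.

For a step of kind (a), $X_i$ and $Y$ are never both $1$ over $H$. By Lemma~\ref{numerals}, $X_i$ is the parent of $Y$ in the case of an increment, and $Y$ is the parent of $X_i$ in the case of a decrement. Replacing $X_i$ by $Y$ thus gives the next configuration, and also the required identity for $A$. For kind (b), $X_i$ has sort $(i,0)$ and hence height $0$, so the same numerals give the next configuration. For kind (c), $q_0$ is a halting state.
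\end{proof}

\begin{proposition}\label{reduction}
$\mC$ halts on input $a$ if and only if some formula expresses $e$ in $\Bt_a$.
\end{proposition}
\begin{proof}
Suppose $[A]_{\Bt_a}=e$. Then $A$ has the value $1$ under all valuations over an edge or over $H$. So it is not a variable, and it cannot be flipped in any of these valuations. Hence $A$ is regular and sharp. By Lemma~\ref{sorts}(iii) its sort is $\mathsf{end}$, and by Lemma~\ref{reach} the machine halts.

Conversely, suppose $\mC$ halts on input $a$. Use the keys $p_1,\dots,p_n$ throughout. For each counter $i$, build numerals $N_{i,0},N_{i,1},\dots$, each the parent of the next. Apply $\mathsf{init}$ to $N_{1,0},\dots,N_{1,a},N_{2,0},\dots,N_{m,0}$. Then follow the computation, applying at each configuration the corresponding step to the previous formula, the numerals for the current counter values and, for kind (a), the numeral for the new value. Finish with a step of kind (c), and call the result $A$.

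Over $E_j$, every compound subformula of sort $\sigma$ has the value $\sigma[j]$, by induction. So $A$ has the value $\mathsf{end}[j]=1$. Over $H$, the numerals $N_{i,h}$ and $N_{i,h+1}$ are never both $1$. By induction, the formula built for a configuration $(q,h_1,\dots,h_m)$ has the value $\bigoplus_i v(N_{i,h_i})$, and every step is defined. So $A$ again has the value $1$. Over any other set, $A$ is undetermined and takes both values. Thus $[A]_{\Bt_a}=e$.
\end{proof}

The Nmatrix $\Bt_a$ is finite and computable from $a$, and $e$ does not depend on $a$.

\begin{theorem}\label{expr}
There is a Boolean multi-function $e$ for which $\Expr_e(\BNMatr)$ is undecidable.
\end{theorem}

In particular, by adding to $\Bt_a$ a connective with table $e$, we see that it is undecidable whether the table of one connective of a finite Boolean Nmatrix can be expressed using the other connectives.

\section{Applications and limits of the criterion}\label{sec5}

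\subsection{Canonical calculi}

A \emph{canonical rule} for a $k$-place connective $\conn$ has as premises finitely many sequents made of the variables $p_1,\dots,p_k$, and introduces $\conn(p_1,\dots,p_k)$ on the left or on the right. A \emph{canonical calculus} has the identity axiom, the structural rules including cut, and finitely many canonical rules, applied under arbitrary substitutions and contexts. It is \emph{coherent} if no Boolean assignment satisfies the premises of both a left and a right rule for the same connective.

Avron and Lev~\cite{AL} proved that the consequence relation of a coherent canonical calculus is that of the following Boolean Nmatrix. An entry is $\{1\}$ if its arguments satisfy the premises of some right rule, $\{0\}$ if they satisfy the premises of some left rule, and $\{0,1\}$ otherwise. So Theorem~\ref{main} applies to these calculi.

\begin{corollary}
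Deciding whether two coherent canonical calculi over the same finite signature induce the same single-conclusion consequence relation is $\mathbf{coNP}$-complete.
\end{corollary}
\begin{proof}
Each entry can be computed from the rules in polynomial time. The criterion of Theorem~\ref{main} is a fixed positive Boolean combination of statements that quantify universally over a connective and at most two of its rows, so it is in $\mathbf{coNP}$. For hardness, compare the calculus with no canonical rules to the one with a single left rule whose premises are a given set of clauses. By Lemma~\ref{samerelax}, they are equivalent exactly when the clauses are unsatisfiable.
\end{proof}

\subsection{A decidable class containing all finite matrices}

The following gives a class of the kind requested in~\cite{CFM}.

\begin{corollary}
$\Eqv(\Matr\cup\BNMatr)$ is decidable.
\end{corollary}
\begin{proof}
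It remains to compare a Boolean Nmatrix $\Mt$ with a finite matrix. Suppose $\conn_\Mt(x_1,\dots,x_k)=\{0,1\}$ for some connective with $k\geq1$. As in~\cite{AL}, the logic of $\Mt$ then has no finite matrix. Indeed, let $B_0=p_1$ and $B_{h+1}=\conn(B_h,p_2,\dots,p_k)$. For each $h\geq1$, some valuation gives $B_0,\dots,B_{h-1}$ the value $x_1$ and $B_h$ the opposite value. So no two of these formulas are interderivable, whereas a finite matrix has only finitely many interderivability classes of formulas in $k$ variables.

Otherwise only $0$-place connectives are non-deterministic. Then $\vdash_\Mt$ is the intersection of the logics of the finitely many matrices obtained by fixing their values. Equivalence of finite families of finite matrices is decidable; see~\cite{CM}.
\end{proof}

\subsection{Monadic Nmatrices}

A set $\mathcal S$ of formulas in one variable is a set of \emph{separators} for $\Mt$ if, for all distinct $x,y\in V$, there is $S\in\mathcal S$ such that one of $[S]_\Mt(x)$ and $[S]_\Mt(y)$ is contained in $D$ and the other is disjoint from $D$. An Nmatrix with separators is \emph{monadic}. From a finite Nmatrix and its separators one can compute a finite analytic multiple-conclusion axiomatization~\cite{MC}.

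Boolean Nmatrices are monadic, with $\mathcal S=\{p\}$, so one might expect Corollary~\ref{ptime} to extend to the monadic case. It does not. The proof uses an absorbing value, as the constructions in~\cite{FCM,CFM} do.

\begin{theorem}\label{monadic}
Equivalence of finite monadic Nmatrices is undecidable, even if both are given together with a common set of separators.
\end{theorem}
\begin{proof}
We reduce from the complement of $\exists\mathsf{Thm}(\NMatr)$. Given a finite $\Sigma$-Nmatrix, take its product with $\{0,1\}$, where the second coordinate is unconstrained and does not affect designation. Call the result $\Mt=\tuple{V,D,\cdot_\Mt}$. It has the same theorems, and no formula takes the same value under all its valuations. Let $\mathcal T=\{D\}\cup\{\{x\}:x\in V\}$. If $\Mt$ has no theorems, then for every $\Sigma$-formula $B$ and every $T\in\mathcal T$, some valuation of $\Mt$ gives $B$ a value outside $T$.

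Add a unary connective $s_T$ for each $T\in\mathcal T$. The Nmatrix $\Mt_1$ has the values $V\cup\{f,\top\}$, and $\Mt_2$ has the further value $\bot$. Only $\top$ is designated. For $\conn\in\Sigma$, the entry at $\vec x$ is $\conn_\Mt(\vec x)\cup\{\top\}$ if all $x_l$ are in $V$, and $\{\top\}$ otherwise. In $\Mt_2$ we also add $\bot$ to the entry at $(\bot,\dots,\bot)$, which for a $0$-place connective is its only entry. Finally, $s_T(x)=\{f\}$ if $x\in(V\setminus T)\cup\{\bot\}$, and $s_T(x)=\{\top\}$ otherwise. Since $|V|\geq2$, the formulas $p$ and $s_T(p)$, for $T\in\mathcal T$, are separators for both Nmatrices.

By induction, a formula with a value in $V$ is a $\Sigma$-formula on whose subformulas the valuation is a prevaluation of $\Mt$. Likewise, a formula with value $\bot$ is a $\Sigma$-formula all of whose subformulas have the value $\bot$.

If $B$ is a theorem of $\Mt$, it follows that $s_D(B)$ is a theorem of $\Mt_1$. It is not a theorem of $\Mt_2$, since we can assign $\bot$ to all subformulas of $B$.

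Suppose now that $\Mt$ has no theorems. Every valuation of $\Mt_1$ is a valuation of $\Mt_2$. So let $v$ be a valuation of $\Mt_2$ with $v(A)\neq\top$. Then $v$ does not take the value $\top$ on $\sub(A)$. We define a prevaluation $u$ of $\Mt_1$ on $\sub(A)$. If $v$ does not take the value $\bot$ there either, let $u$ agree with $v$. Otherwise $A$ is $B$ or $s_T(B)$, where $v(B)=\bot$. On $\sub(B)$, let $u$ be a prevaluation of $\Mt$. If $A=s_T(B)$, choose it with $u(B)\notin T$, and put $u(A)=f$.

Outside $\sub(A)$, extend $u$ by giving the value $\top$ to all variables and all formulas with head in $\Sigma$, and by following the tables of the $s_T$. This is a valuation of $\Mt_1$ with $u(A)\neq\top$. Suppose $u(C)\neq\top$. If $C\in\sub(A)$, then $v(C)\neq\top$. Otherwise $C=s_T(C')$ with $u(C')\in V\setminus T$. Then $C'\in\sub(A)$ and $v(C')\in\{u(C'),\bot\}$, so $v(C)=f$. Thus $u$ designates every formula that $v$ designates, and $\Mt_1$ and $\Mt_2$ are equivalent.
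\end{proof}

\section{Conclusion}\label{sec6}

For two-valued Nmatrices, equivalence has an exact description that can be read off the truth-tables. The logic fails to determine the tables only in the three flexible classes, and there it ignores exactly the entries changed by relaxation. The description does not come from an ability to compute expressible multi-functions, which is already lost with two values. Nor does it come from the availability of multiple-conclusion axiomatizations, which monadic Nmatrices share.

We have not settled $\exists\mathsf{Thm}(\BNMatr)$, nor the problem of inclusion between the logics of two Boolean Nmatrices. The encoding of sorts in Section~\ref{sec4} relies on $n$ distinct variables, while a logic with a theorem has one in a single variable, so that construction does not apply to theorem existence. We also do not know whether the multi-function in Theorem~\ref{expr} can be replaced by a deterministic Boolean function. Finally, it would be interesting to know whether the three types help to classify the Boolean Nmatrices whose logics are finitely axiomatizable.

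\end{document}
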